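# Trapped Rydberg ions with a spectator spin: a controlled-Z gate beyond the exchange speed limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this article, we ask how fast, and with how little radiative loss, two Rydberg ions can perform a controlled-Z gate. The ions interact by resonant dipolar exchange of strength $J$ between S and P states that decay at a rate $\Gamma$. With unrestricted single-ion control, the best known gate takes the time $\pi/(2J)$, which is the proven minimum for two qubits, and has the decay error $\pi\Gamma/J$. We show that both values can be undercut if the Rydberg levels carry a spin that takes no part in the interaction. Three identical spin-selective pulses give an exact gate in a time below $1.44/J$, with an error below $2.88\,\Gamma/J$. We then prove that every coherent protocol, with any number of sublevels, has an error of at least $\sqrt{2/3}\,\pi\Gamma/J\approx2.565\,\Gamma/J$. The previous bound was $(\pi/2)\Gamma/J$, so the gap between the best gate and the best bound shrinks from a factor of 2 to about 12%. For the unequal lifetimes typical of ions, a second protocol lowers the error by up to a factor of two.

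## 1. Introduction

### 1.1. Rydberg ions for fast entangling operations

Rydberg excitation allows for **entangling trapped ions without using their vibrational modes** (Müller et al., 2008; Li and Lesanovsky, 2014). The review by Mokhberi et al. (2020) describes the first such gate, which used one microwave-dressed state per ion and reached a fidelity of 78% in 700 ns (Zhang et al., 2020). Later proposals predict 99.25% in 200 ns (Wilkinson et al., 2024) and 99.93% in 400 ns (Zlatanov et al., 2026) for particular parameters. Gates driven by electric waveforms use a different coupling (Vogel et al., 2019; Bao et al., 2024) and are not considered here.

Once technical errors are removed, what remains is **the ratio of the decay rate to the interaction strength** (Wesenberg et al., 2007). For one Rydberg level with a pair shift $V$, Doultsinos et al. (2025) proved that preparing a Bell state costs an error of at least $(1+\pi/2)\Gamma/V$. Their numerical searches for gates found nothing below $\pi\Gamma/V$. For resonant exchange with both levels addressed, Norrell et al. (2026) proved the bound $(\pi/2)\Gamma/J$ and attained it with a $\sqrt{i\mathrm{SWAP}}$ gate. A controlled-Z (CZ) gate needs two of these. Its optimal error was therefore known only to lie between $(\pi/2)\Gamma/J$ and $\pi\Gamma/J$.

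The corresponding duration $\pi/(2J)$ is **the speed limit for two exchange-coupled qubits** with instantaneous local rotations (Khaneja et al., 2001; Vidal et al., 2002). Unentangled ancillas do not accelerate the infinitesimal simulation of one two-qubit Hamiltonian by another (Bennett et al., 2002). Qudits can be faster when their extra levels supply additional couplings (Basyildiz et al., 2023).

The closest precursor of our gate is the catalysis of Vidal and Cirac (2002), in which a shared Bell pair doubles the useful interaction rate. Preparing that pair, using it and undoing it in succession takes $3\pi/(4J)$, which is slower than the direct gate. We show that a speed-up is possible with no prior entanglement and no additional coupling.

### 1.2. Properties of the exchange interaction

We consider ions $A$ and $B$, each with stable levels and two Rydberg manifolds S and P. All three sets may have any finite dimension. With $\hbar=1$ and the projectors $\Pi_S$ and $\Pi_P$, **the exchange interaction** is

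$$
H=h+h^\dagger,\qquad h=(\Pi_S\otimes\Pi_P)\,h\,(\Pi_P\otimes\Pi_S),\qquad \|h\|\le J. \tag{1}
$$

This covers the resonant dipole-dipole coupling between all sublevels of $n$S and $n$P. After relabelling, it also covers a Förster resonance. The ions are at rest, and the much weaker van der Waals shifts are neglected.

A protocol adds arbitrary time-dependent single-ion Hamiltonians, including instantaneous pulses. It takes the product state $|i\rangle_A|j\rangle_B$, with $i,j\in\{0,1\}$, to $|\psi_{ij}(t)\rangle$. It is a **coherent CZ gate** of duration $T$ if $|\psi_{ij}(T)\rangle=(-1)^{ij}|i\rangle|j\rangle$ up to single-ion unitaries. Local ancillas count as part of the ion, and measurements are not used.

The mean number of ions in S is

$$
\bar N_S(t)=\frac14\sum_{ij}\langle\psi_{ij}|\Pi_S\otimes1+1\otimes\Pi_S|\psi_{ij}\rangle .
$$

We define $\bar N_P$ likewise and put $\bar N=\bar N_S+\bar N_P$. As in the works above, **the decay error** is the mean probability of a decay to first order in the rates,

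$$
\varepsilon=\Gamma_ST_S+\Gamma_PT_P,\qquad T_{S,P}=\int_0^T\bar N_{S,P}\,dt . \tag{2}
$$

Table 1 summarises the results.

| | $JT$ | $J\varepsilon/\Gamma$ for $\Gamma_S=\Gamma_P=\Gamma$ | $T$, Sr$^+$ | $\varepsilon$, Sr$^+$ |
|---|---|---|---|---|
| One dressed state, ideal pulses | $2\pi$ | $2\pi$ | 161 ns | $1.3\times10^{-2}$ |
| Two $\sqrt{i\mathrm{SWAP}}$ gates | $\pi/2$ | $\pi$ | 40.3 ns | $6.5\times10^{-3}$ |
| **Spin-assisted gate (Sec. 2.2)** | **1.439** | **2.878** | 36.9 ns | $5.9\times10^{-3}$ |
| **Unbalanced dressing (Sec. 2.3)** | $\pi/(2\sin^22\vartheta)$ | $\pi$ | 59.5 ns | $4.9\times10^{-3}$ |
| **Lower bound (Sec. 3.4)** | **1.282** | **2.565** | 32.9 ns | $2.5\times10^{-3}$ |
| Previous lower bound | $\pi/4$ | $\pi/2$ | | |

*Table 1. Duration and decay error of coherent CZ gates at equal $J$. The last two columns evaluate the formulas for the parameters of Sec. 4.*

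The gates are constructed in Sec. 2 and the bounds are proved in Sec. 3. Requirements for an experiment are discussed in Sec. 4, and open questions in Sec. 5.

## 2. Entangling operations assisted by a spectator spin

In this section, each Rydberg level carries **a spin label $s=\pm1$ on which the interaction does not act**. An example is a pair of nuclear spin states. Eqn. 1 then becomes

$$
H=\frac J2\,(X_AX_B+Y_AY_B), \tag{3}
$$

with $X=|S\rangle\langle P|+|P\rangle\langle S|$ and $Y=i|P\rangle\langle S|-i|S\rangle\langle P|$.

### 2.1. Dressed states and spin-selective pulses

The qubit states $|0\rangle$ and $|1\rangle$ are excited to $|g_+\rangle$ and $|g_-\rangle$ respectively, where

$$
|g_s\rangle=\frac{|P\rangle+s|S\rangle}{\sqrt2}\otimes|s\rangle,\qquad |e_s\rangle=Y|g_s\rangle .
$$

These are eigenstates of $X$ with the eigenvalues $s$ and $-s$. For fixed spins, the pair stays in the span of $|gg\rangle$ and $|ee\rangle$. On this span

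$$
H=\frac J2\,(\sigma+\tau_x),\qquad \sigma=s_As_B, \tag{4}
$$

where $\tau_x$ exchanges $|gg\rangle$ and $|ee\rangle$.

The first term alone would give a CZ gate in the time $\pi/(2J)$, and the second is usually removed by an echo. Since the qubit is also stored in the spin, we can instead **let the second term drive a closed loop whose orientation depends on $\sigma$**. Such loops are familiar from phonon-mediated gates (Milburn et al., 2000; Leibfried et al., 2003).

The loop is steered by a pulse, the same on both ions, that leaves $|g_s\rangle$ unchanged and multiplies $|e_s\rangle$ by $e^{i\varphi_s}$. We take $\varphi_+=\pi/4$ and $\varphi_-=-3\pi/4$. Up to single-qubit phases, this is a resonant rotation about $X$ with area $\pi/4$ for $s=+1$ and $3\pi/4$ for $s=-1$.

The state $|ee\rangle$ acquires the phases $\pi/2$, $-\pi/2$ and $-3\pi/2$ for the spins $++$, $+-$ and $--$. In every case the pulse therefore acts as

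$$
Q=\mathrm{diag}(1,\,i\sigma). \tag{5}
$$

### 2.2. Imprinting a conditional geometric phase

After excitation, the ions interact for the times $\alpha/J$, $\beta/J$, $\beta/J$ and $\alpha/J$. One pulse $Q$ separates consecutive intervals, and the ions are then de-excited. With $R(\theta)=e^{-i\theta\tau_x/2}$, the propagator is

$$
U_\sigma=e^{-i\sigma(\alpha+\beta)}\,R(\alpha)QR(\beta)\,Q\,R(\beta)QR(\alpha).
$$

The vector $R(\beta)QR(\alpha)|gg\rangle$ has the components

$$
c_0=\cos\tfrac\alpha2\cos\tfrac\beta2-i\sigma\sin\tfrac\alpha2\sin\tfrac\beta2,\qquad
c_1=\sigma\sin\tfrac\alpha2\cos\tfrac\beta2-i\cos\tfrac\alpha2\sin\tfrac\beta2 .
$$

Both $R$ and $Q$ are symmetric matrices. Hence

$$
e^{i\sigma(\alpha+\beta)}\langle gg|U_\sigma|gg\rangle=c_0^2+i\sigma c_1^2=\frac{G+\cos\beta}{2}-i\sigma\,\frac{G-\cos\beta}{2}, \tag{6}
$$

where $G=\cos\alpha+\sin\alpha\sin\beta$.

We choose $\tan\alpha=\sin\beta=\zeta$ with $0<\zeta<1$. Then $G=\sqrt{1+\zeta^2}$ and $\cos\beta=\sqrt{1-\zeta^2}$, so Eqn. 6 has modulus one. It equals $e^{-i\sigma\gamma}$ with $\sin2\gamma=\zeta^2$ and $0<\gamma<\pi/4$. Thus **the loop closes exactly for all four inputs**, and the qubits undergo $\exp(-i\Theta s_As_B)$ with

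$$
\Theta(\zeta)=\arctan\zeta+\arcsin\zeta+\tfrac12\arcsin\zeta^2 . \tag{7}
$$

This is a CZ gate, up to single-qubit phases, when $\Theta=\pi/4$. The function $\Theta$ is increasing, and

$$
\Theta(0.362)\approx0.7835<\pi/4<\Theta(0.363)\approx0.7858 .
$$

The root $\zeta_*\approx0.3628$ lies between these two arguments.

For each input, the reduced state of either ion is at all times a mixture of $|g_s\rangle$ and $|e_s\rangle$. Each of these has half its population in S, so $T_S=T_P=T$. With $JT=2(\alpha+\beta)$, we obtain **the duration and error of the spin-assisted gate**,

$$
JT=\frac\pi2-\arcsin\zeta_*^2<1.44,\qquad \varepsilon=(\Gamma_S+\Gamma_P)\,T . \tag{8}
$$

For equal rates, $\varepsilon<2.88\,\Gamma/J$. Any smaller controlled phase $\phi$ is obtained from $\Theta=\phi/4$, in a time below $\phi/(2J)$.

### 2.3. Rydberg states with unequal lifetimes

In alkaline-earth ions, P states live much longer than S states. It is then useful to **reduce the S admixture while keeping the two dipoles opposite**. We excite the qubit to

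$$
|g_s\rangle=(\cos\vartheta\,|P\rangle+s\sin\vartheta\,|S\rangle)\otimes|s\rangle .
$$

The spin keeps these two states orthogonal for every $\vartheta$. A continuous dressing field raises the remaining Rydberg states of each ion by $\Omega$.

As $\Omega/J\to\infty$, the evolution converges to that generated by the projection of $H$ onto the states $|gg\rangle$. This projection is $(J/2)\,\sigma\sin^22\vartheta$, so the gate takes $T=\pi/(2J\sin^22\vartheta)$. Using $T_S=2T\sin^2\vartheta$ and $T_P=2T\cos^2\vartheta$, we find

$$
\varepsilon=\frac{\pi}{4J}\left(\frac{\Gamma_S}{\cos^2\vartheta}+\frac{\Gamma_P}{\sin^2\vartheta}\right).
$$

The minimum is at $\tan^2\vartheta=\sqrt{\Gamma_P/\Gamma_S}$ and equals

$$
\varepsilon=\frac{\pi}{4J}\left(\sqrt{\Gamma_S}+\sqrt{\Gamma_P}\right)^2 . \tag{9}
$$

For $\Gamma_P\ll\Gamma_S$, this approaches half the error $\pi(\Gamma_S+\Gamma_P)/(2J)$ of two $\sqrt{i\mathrm{SWAP}}$ gates.

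## 3. Limits on the gate time and the decay error

In this section, we derive **bounds that hold for every coherent protocol** and every interaction of the form of Eqn. 1. The earlier bounds follow the entanglement of a single input state, and so cannot distinguish a CZ gate from Bell-state preparation. We follow a quantity that involves all four inputs.

### 3.1. Measuring the conditional phase with two copies

Consider two fictitious copies of the ion pair, with sites $A_1,B_1,A_2,B_2$. Let $\mathcal S$ exchange $B_1$ and $B_2$, and define

$$
|\Psi\rangle=|\psi_{00}\rangle|\psi_{11}\rangle,\qquad |\Phi\rangle=\mathcal S\,|\psi_{01}\rangle|\psi_{10}\rangle,\qquad x=\mathrm{Re}\,\langle\Psi|\Phi\rangle .
$$

Single-ion controls act identically on both copies and commute with $\mathcal S$, so **they leave $x$ unchanged**. We have $x(0)=1$, and $x(T)=-1$ for a CZ gate. Local invariants (Makhlin, 2002) and symmetries of a doubled system (see Lujan et al., 2026) are established tools for speed limits. The new step here is to bound the change of $x$ by the Rydberg population.

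Let $H_{kl}$ denote $H$ acting on $A_k$ and $B_l$. The Schrödinger equation gives

$$
\frac{d}{dt}\langle\Psi|\Phi\rangle=i\langle\Psi|K|\Phi\rangle,\qquad K=H_{11}+H_{22}-H_{12}-H_{21}. \tag{10}
$$

We label the occupations of the sites by $r=(a_1,a_2,b_1,b_2)\in\{0,1\}^4$, where 1 means a Rydberg state. We also put $a=a_1+a_2$ and $b=b_1+b_2$. The operator $K$ conserves $r$.

Let $\mu_{ij}$ be the joint distribution of the two occupations in $|\psi_{ij}\rangle$. The components of $\Psi$ and $\Phi$ with label $r$ have the squared norms

$$
p_r=\mu_{00}(a_1,b_1)\,\mu_{11}(a_2,b_2),\qquad q_r=\mu_{01}(a_1,b_2)\,\mu_{10}(a_2,b_1). \tag{11}
$$

### 3.2. Coupling strength at fixed Rydberg occupation

We first show that

$$
\|K\Psi_r\|^2\le J^2\kappa_{ab}\,p_r,\qquad \kappa_{11}=1,\quad\kappa_{12}=\kappa_{21}=2,\quad\kappa_{22}=6, \tag{12}
$$

with $\kappa_{ab}=0$ if $a=0$ or $b=0$.

Decompose a vector according to the pattern of letters S and P on its excited sites. Call two patterns neighbours if they differ by exchanging an S and a P between an $A$ site and a $B$ site. After applying $K$, the norm in one pattern is at most $J$ times the sum of the original norms in its neighbours.

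For $a=0$ or $b=0$, no term of $K$ acts. For $a=b=1$, only one term acts. For three excited sites, the patterns that have neighbours form paths of three vertices, whose adjacency matrix has norm $\sqrt2$. These bounds hold for arbitrary vectors.

For four excited sites, we use that **$\Psi_r$ is a product over the two copies**. Normalise its factors. Let $v_1,\dots,v_4$ be the norms of the patterns SP, PS, SS, PP in the first copy, and $v_1',\dots,v_4'$ those in the second.

With two letters S, the two patterns that have both on the $A$ sites or both on the $B$ sites are neighbours of each of the other four. With one or three letters S, the odd letter can move from either $A$ site to either $B$ site, and back. Therefore

$$
\frac{\|K\Psi_r\|^2}{J^2p_r}\le4(v_1v_1'+v_2v_2')^2+2(v_1v_2'+v_2v_1'+v_3v_4'+v_4v_3')^2+2\sum_{k=1,2}\sum_{l=3,4}(v_kv_l'+v_lv_k')^2 .
$$

Write $v_1^2+v_2^2=\cos^2\theta$ with $\theta\in[0,\pi/2]$, define $\theta'$ likewise, and put $C=\cos(\theta+\theta')$. By the Cauchy–Schwarz and triangle inequalities, the right-hand side is at most

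$$
4\cos^2\theta\cos^2\theta'+2\cos^2(\theta-\theta')+2\sin^2(\theta+\theta')\le(1+C)^2+2+2(1-C^2)=6-(1-C)^2 .
$$

This proves Eqn. 12.

### 3.3. Statistics of the Rydberg occupation

Eqn. 12 involves the fluctuating numbers $a$ and $b$, whereas the error depends only on the mean $\bar N$. The two are connected by **an inequality for the distributions of Eqn. 11**. For $\bar N>0$ and $0\le\lambda\le1$,

$$
Z\equiv\sum_r\sqrt{p_rq_r}\;w_r\le1,\qquad w_r^2=1-\lambda+\frac{2\lambda\,\kappa_{ab}}{3\bar N^2}. \tag{13}
$$

We may assume $Z>0$ and, by continuity, $0<\lambda<1$. Let $\mathsf H$ be the Shannon entropy and $D$ the relative entropy. We use the submodularity of $\mathsf H$ and the Gibbs inequality

$$
\mathbb E_\nu\ln F\le D(\nu\|\rho)+\ln\mathbb E_\rho F ,
$$

which holds for any distributions $\nu,\rho$ and any positive function $F$ (Cover and Thomas, 2006).

**Correlations between the ions.** Define the distribution $\nu_r=\sqrt{p_rq_r}\,w_r/Z$. Then

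$$
2\ln Z=\mathbb E_\nu\ln w^2-D(\nu\|p)-D(\nu\|q).
$$

Let $\nu_{ij}$ be the marginal of $\nu$ on the two arguments of $\mu_{ij}$ in Eqn. 11. With all entropies taken under $\nu$,

$$
D(\nu\|p)+D(\nu\|q)=\sum_{k,l}\mathsf H(a_kb_l)-2\mathsf H(r)+\sum_{ij}D(\nu_{ij}\|\mu_{ij}).
$$

Submodularity gives

$$
\begin{aligned}
\mathsf H(a_1b_l)+\mathsf H(a_2b_l)&\ge\mathsf H(a_1a_2b_l)+\mathsf H(b_l),\qquad l=1,2,\\
\mathsf H(a_1a_2b_1)+\mathsf H(a_1a_2b_2)&\ge\mathsf H(r)+\mathsf H(a_1a_2),\\
\mathsf H(b_1)+\mathsf H(b_2)&\ge\mathsf H(b_1b_2).
\end{aligned}
$$

Adding these, we find

$$
\sum_{k,l}\mathsf H(a_kb_l)-2\mathsf H(r)\ge\mathsf H(a_1a_2)+\mathsf H(b_1b_2)-\mathsf H(r)=D(\nu\|\nu_A\otimes\nu_B),
$$

where $\nu_A$ and $\nu_B$ are the marginals on the $A$ and $B$ sites.

**The mean population.** For a parameter $u\in[0,\sqrt\lambda]$, define the positive affine functions

$$
f(N)=1-u+\frac{uN}{\bar N},\qquad m(N)=\frac{1+f(N)}2 .
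$$

The four expectation values of $m$ under the $\mu_{ij}$, with $N$ the number of excited ions, have average one. Their logarithms therefore have a sum of at most zero. The Gibbs inequality now gives

$$
\sum_{ij}D(\nu_{ij}\|\mu_{ij})\ge\mathbb E_\nu\ln M,\qquad M=\prod_{k,l}m(a_k+b_l).
$$

We show next that for every $r$

$$
\frac{w_r^2}{M}\le F\equiv\frac{1-\lambda+\lambda ab/\bar N^2}{f(a)f(b)} . \tag{14}
$$

Together with one more use of the Gibbs inequality, this yields

$$
2\ln Z\le\mathbb E_\nu\ln F-D(\nu\|\nu_A\otimes\nu_B)\le\ln\mathbb E_{\nu_A\otimes\nu_B}F . \tag{15}
$$

**Proof of Eqn. 14.** We have $\frac23\kappa_{ab}\le ab$ and $m^2\ge f$. If $\{a,b\}=\{0,2\}$, then $M=m(1)^4\ge f(1)^2\ge f(0)f(2)$. In all other cases except $a=b=1$, we have $M=m(a)^2m(b)^2\ge f(a)f(b)$. Eqn. 14 follows in these cases.

For $a=b=1$, we have $M=m(0)m(1)^2m(2)$, and the claim is

$$
\frac{M}{f(1)^2}\ge1-\frac13\,\frac{\lambda/\bar N^2}{1-\lambda+\lambda/\bar N^2}.
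$$

The right-hand side decreases with $\lambda$, so it suffices to take $\lambda=u^2$. Write $f$ for $f(1)$, and put

$$
y=\frac u{\bar N}\le f,\qquad L=\frac{(1+f)^2}{4f}\ge1,\qquad E=1-u^2+y^2=f^2+2(1-u)(1-f).
$$

Then $M/f^2=L^2-y^2L/(4f)$, and the claim becomes $L^2-1\ge y^2\,[L/(4f)-1/(3E)]$. This is clear if the bracket is not positive. Otherwise we use $y\le f$, and it suffices to show

$$
L^2-1+\frac{f^2}{3E}\ge\frac{(1+f)^2}{16}. \tag{16}
$$

If $f\le1$, then $1-u\le f$ gives $E\le f(2-f)\le1$. Also $L^2-1\ge2(L-1)\ge(1-f)^2/2$. By the Cauchy–Schwarz inequality,

$$
\frac{(1-f)^2}2+\frac{f^2}3\ge\frac{(1+f)^2}{14},
$$

which implies Eqn. 16.

If $f\ge1$, then $E\le f^2$, and

$$
16(L^2-1)=\frac{(f-1)^2(f^2+6f+1)}{f^2}\ge(f-1)^2\left(1+\frac6f\right).
$$

Eqn. 16 then follows from $2f+6/f\ge4\sqrt3>20/3$.

**Choice of $u$.** Put $\xi_A=\mathbb E_\nu[(a/\bar N-1)/f(a)]$, define $\xi_B$ likewise, and let $\xi$ be their average. Then

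$$
\mathbb E_\nu\frac1{f(a)}=1-u\xi_A\ge0,\qquad \mathbb E_\nu\frac{a/\bar N}{f(a)}=1+(1-u)\xi_A\ge0,
$$

and the same holds for $B$. The inequality of arithmetic and geometric means gives

$$
\mathbb E_{\nu_A\otimes\nu_B}F\le(1-\lambda)(1-u\xi)^2+\lambda\,[1+(1-u)\xi]^2 . \tag{17}
$$

The distribution $\nu$ does not depend on $u$, and $\xi$ is continuous in $u$. There are three cases.

- If $\xi\le0$ at $u=0$, we take $u=0$. Then $0\le1+\xi\le1$, and Eqn. 17 is at most one.
- If $\xi=0$ for some $u\in(0,\sqrt\lambda]$, we take that $u$, and the right-hand side of Eqn. 17 equals one.
- Otherwise we take $u=\sqrt\lambda$, where $0<\xi\le1/u$. The right-hand side of Eqn. 17 is convex in $\xi$ and equals one at both $\xi=0$ and $\xi=1/u$, so it is at most one.

In each case Eqn. 15 gives $Z\le1$. This proves Eqn. 13.

### 3.4. Bounds for arbitrary pulse sequences

Put $\omega=\sqrt{3/2}\,J\bar N$. If $\bar N=0$, then $\dot x=0$. Otherwise, Eqn. 10 gives for any angle $\chi$

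$$
x\cos\chi+\frac{\dot x}{\omega}\sin\chi=\sum_r\mathrm{Re}\,\Big\langle\Psi_r\Big|\cos\chi+\frac{i\sin\chi}{\omega}K\Big|\Phi_r\Big\rangle .
$$

Since $K$ is Hermitian,

$$
\Big\|\Big(\cos\chi-\frac{i\sin\chi}{\omega}K\Big)\Psi_r\Big\|^2=p_r\cos^2\chi+\frac{\sin^2\chi}{\omega^2}\,\|K\Psi_r\|^2 .
$$

By Eqn. 12, this is at most $p_rw_r^2$ with $\lambda=\sin^2\chi$. The sum is therefore at most $Z\le1$. Maximising over $\chi$ gives

$$
|\dot x|\le\sqrt{3/2}\;J\bar N\,\sqrt{1-x^2}. \tag{18}
$$

We integrate the derivative of $\arccos(cx)$ for $0<c<1$ and let $c\to1$. The result is $\arccos x(T)\le\sqrt{3/2}\,J(T_S+T_P)$. Since $\bar N\le2$, **every coherent CZ gate obeys**

$$
T_S+T_P\ge\sqrt{\frac23}\,\frac\pi J,\qquad T\ge\frac{\pi}{\sqrt6\,J}. \tag{19}
$$

For equal decay rates, the gate of Sec. 2.2 exceeds both the time bound and the error bound by a factor below 1.123. The quantity $x(T)$ is continuous in the final states, so Eqn. 19 also holds for limits of approximate gates, as in Sec. 2.3.

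For **unequal lifetimes**, we need one more estimate. The operator $K$ conserves the number $k$ of letters S, and a pattern has at most $2k$ neighbours. Hence $\|K\|\le2kJ$ at fixed $k$, and

$$
|\dot x|\le2J\sum_kk\,\|\Psi_k\|\,\|\Phi_k\|\le J\sum_kk\left(\|\Psi_k\|^2+\|\Phi_k\|^2\right)=4J\bar N_S .
$$

Thus $T_S\ge1/(2J)$. For $\Gamma_S\ge\Gamma_P$, we write $\varepsilon=\Gamma_P(T_S+T_P)+(\Gamma_S-\Gamma_P)T_S$ and obtain

$$
J\varepsilon\ge\frac{\Gamma_S}2+c_P\Gamma_P,\qquad c_P=\sqrt{\tfrac23}\,\pi-\tfrac12\approx2.065 . \tag{20}
$$

By the Cauchy–Schwarz inequality, Eqn. 9 exceeds this bound by at most the factor $(\pi/4)(2+1/c_P)<1.96$, for any ratio of the lifetimes.

### 3.5. Ions without a spectator spin

Finally, we show that **stable auxiliary levels cannot replace the spin**. Let S and P be single levels, and allow any number of stable levels. Replace both products in the definition of $\Psi$ and $\Phi$ by normalised antisymmetrised products. Eqn. 10 still holds, and $x$ still runs from $1$ to $-1$. Both vectors are now antisymmetric under the exchange of the two copies, which commutes with $K$.

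If fewer than four sites are excited, $\|K\|\le\sqrt2J$ by Sec. 3.2. If all four are excited,

$$
K=\frac J2\sum_{O=X,Y}(O_{A_1}-O_{A_2})(O_{B_1}-O_{B_2}).
$$

The antisymmetric space is then spanned by $|\mathrm s\rangle_A|\mathrm t_O\rangle_B$ and $|\mathrm t_O\rangle_A|\mathrm s\rangle_B$. Here $|\mathrm s\rangle$ is the singlet of two sites, and $|\mathrm t_O\rangle=O_1|\mathrm s\rangle$ for each of the three Pauli operators $O$. For $O=X,Y$, the operator $K$ exchanges these two vectors with amplitude $2J$. For the third Pauli operator it annihilates them.

Hence $\|K\|\le2J$ on the whole antisymmetric space. It follows that

$$
|\dot x|=|\mathrm{Im}\,\langle\Psi|K|\Phi-x\Psi\rangle|\le2J\sqrt{1-x^2},
$$

and therefore $T\ge\pi/(2J)$. The speed-up in Eqn. 8 requires sublevels inside the interacting manifolds.

## 4. Prospects for Rydberg ion crystals

For **numerical estimates**, we use the values tabulated by Mokhberi et al. (2020) for Sr$^+$ at $n=50$ and a distance of 4 μm. The natural lifetimes are 6.7 μs for S and 88 μs for P. We identify the dressed-state shift of 3.1 MHz with $J/2$, so that $J=2\pi\times6.2$ MHz.

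As shown in Table 1, the spin-assisted gate is 4.4 times faster than an ideal gate with one resonantly dressed state. Unbalanced dressing has an error 2.6 times smaller than that gate. Relative to two $\sqrt{i\mathrm{SWAP}}$ gates, the gains are 8% in time and 24% in error respectively.

The **spectator** can be the nuclear spin of an odd isotope such as $^{43}$Ca$^+$ or $^{87}$Sr$^+$. The dipolar interaction does not act on the electron spin either, if the P orbital is aligned with the crystal axis. Fine and hyperfine structure are single-ion terms. Our model absorbs them into the controls, but an experiment has to overcome or refocus them.

Like the benchmarks in Table 1, the protocols assume **single-ion pulses that are fast compared with $1/J$**. Pulses of total duration $\tau$ change the propagator by at most $J\tau$ in norm, and add a decay error of at most $2\tau\max(\Gamma_S,\Gamma_P)$. For the parameters above, the time saved by Eqn. 8 is about 3 ns, far shorter than present excitation pulses. Ion motion and scattering from intermediate states are not included. The upper bounds therefore describe what the interaction permits, rather than what an existing apparatus would reach. The lower bounds hold for any pulse speed.

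## 5. Outlook

For equal lifetimes, the optimal error of a coherent CZ gate under Eqn. 3 now lies between $2.565\,\Gamma/J$ and $2.88\,\Gamma/J$. We have not determined its exact value. We also do not know whether an error below $\pi\Gamma/J$ is possible without a spectator spin, since Sec. 3.5 restricts only the duration.

The restriction to coherent gates matters. A Bell pair prepared at the cost $(\pi/2)\Gamma/J$ can be converted into a CZ gate by local measurements and feed-forward (Eisert et al., 2000). Eqn. 19 shows that this value is out of reach for a unitary sequence on the two ions, which separates the two approaches by a factor of at least 1.63.

**Sublevels that take no part in the dipolar interaction can nevertheless make a Rydberg gate faster and less lossy, and a three-pulse sequence that uses them comes within about 12% of the limit for coherent gates with equal lifetimes.**
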